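# Complete stickiness of nonlocal minimal graphs as $s\to0$: the exact criterion, the depth, and the limit profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur and Lombardini showed that, if the exterior datum has less mass at infinity than a half-space, then for small $s$ the $s$-minimal graph coincides with a smooth obstacle and tends to $-\infty$ away from it. We replace their hypothesis by a necessary and sufficient condition, which also decides the critical case. We find the sharp exponential rate of divergence. We also prove that, after an explicit change of the vertical variable, the graphs converge to a profile that depends only on the free part of the domain. For conical data this gives an exact asymptotic equivalent of the solution.

## 1. Setting and previous results

Throughout, $\Omega\subset\mathbb R^n$ is a bounded open Lipschitz set and $A\subset\Omega$ is open (possibly $\emptyset$ or $\Omega$). The obstacle is $\psi\in L^\infty(A)$ and the exterior datum is $\varphi\in L^\infty_{\rm loc}(\mathbb R^n)$. Put
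$$D=\Omega\setminus\overline A,\qquad \mathrm{Sg}(v)=\{(x,t):t<v(x)\},\qquad \omega_n=\mathcal H^{n-1}(\mathbb S^{n-1}).$$
Balls in $\mathbb R^n$ are denoted by $B$, and balls in $\mathbb R^{n+1}$ by $\mathcal B$. For $0\le s<1$ let
$$g_s(t)=(1+t^2)^{-\frac{n+1+s}2},\quad \Lambda_s=\int_0^\infty g_s,\quad \Gamma_s(t)=\frac1{\Lambda_s}\int_0^tg_s,\quad k_s(z)=\frac1{\omega_n|z|^{n+s}}.$$
We write $[v]=v(x)-v(y)$ and $Z_v(x,y)=\Gamma_s([v]/|x-y|)$.

Let $\mathcal K_s$ be the class of functions $v$ with $v|_\Omega\in W^{s,1}(\Omega)$, $v=\varphi$ outside $\Omega$, and $v\ge\psi$ a.e. in $A$. Let $u_s$ be the minimizer of the fractional area in $\mathcal K_s$, and let $m_s=\operatorname{ess\,inf}_\Omega u_s$. We use two known facts.

**(F1)** [BL, Theorem 2.3 and Proposition 2.6]. The minimizer exists, is unique, is bounded in $\Omega$, and is characterized by
$$\iint Z_{u_s}\,[v-u_s]\,k_s(x-y)\,dx\,dy\ge0\qquad\text{for all }v\in\mathcal K_s.$$

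**(F2)** [CL, Theorem 1.10], based on [CC]. A $W^{s,1}$ weak solution of the corresponding equation in a ball is smooth and is a pointwise solution there. Thus $u_s\in C^\infty(D)$, and $\mathrm{p.v.}\int Z_{u_s}(x,y)k_s(x-y)\,dy=0$ for $x\in D$.

The normalized upper mass at infinity [DFPV, BLV] is
$$\bar a=\frac1{\omega_{n+1}}\limsup_{s\to0}\ s\int_{\mathrm{Sg}(\varphi)\setminus\mathcal B_1}|Y|^{-n-1-s}\,dY .$$
We write $a$ when the limit exists.

Stickiness was discovered in [DSV]. Complete stickiness for small $s$ in bounded domains was proved in [BLV]. For graphs, the best result known to me is the following.

**Theorem (Bucur–Lombardini [BL, Theorems 4.2 and 4.3]).** *Let $\Omega$ be connected and $C^2$, and let $\bar a<1/2$. Let either $A=\Omega$, or $A\Subset\Omega$ be $C^2$. Assume one of the conditions (i)–(iii) of Section 2, with $C^2$ regularity. Then $u_s=\psi$ in $A$ for small $s$, and $u_s\to-\infty$ uniformly in $\Omega\setminus A$.*

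That theorem gives no rate and no limit shape, and it does not cover $\bar a=1/2$. De Luca, Palatucci, Piccinini and Ponsiglione [DPPP] have since obtained a first-order $\Gamma$-expansion of the fractional perimeter as $s\to0$, including critical data. It concerns a fixed bounded container, so it does not describe graphs that leave every bounded set. The small-order limit of the linear problem is studied in [JSW].

## 2. New results

The central object is the function
$$f_s(t)=\int_{|y|>1}\Gamma_s\Big(\frac{t-\varphi(y)}{|y|}\Big)k_s(y)\,dy .$$
It is an increasing bijection from $\mathbb R$ onto $(-1/s,1/s)$. Our condition on the datum is
$$\lim_{s\to0}f_s(0)=+\infty. \tag{T}$$
We show in Section 6 that $\liminf_{s\to0} sf_s(0)=1-2\bar a$. Hence $\bar a<1/2$ implies (T). Example 2 shows that the converse is false.

Let $r,\gamma\in(0,1]$. Call a bounded open convex set $K\subset\mathbb R^{n+1}$ **$(r,\gamma)$-round** if for every $X\in\partial K$ there is a unit vector $\nu$ with
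$$\{Y:(Y-X)\cdot\nu>r^{-\gamma}|Y-X|^{1+\gamma}\}\subset K .$$
For example, a ball of radius $r$ is $(r,1)$-round. Let
$$S=\{(x,t):x\notin\Omega,\ t<\varphi(x)\}\cup\{(x,t):x\in A,\ t<\psi(x)\}.$$
For statements up to the boundary we use the following one-sided condition.

**(G)** *For some $r,\gamma$, almost every point of $(\Omega\times\mathbb R)\setminus S$ lies in an $(r,\gamma)$-round set $K$ with $\operatorname{diam}K\le1$ and $|K\cap S|=0$.*

By Lemma 4, each of the following conditions implies (G). Here $C^{1,\gamma}$ functions on closed sets are restrictions of $C^{1,\gamma}(\mathbb R^n)$ functions.

* **(i)** $A\Subset\Omega$, both sets are $C^{1,\gamma}$, and $\psi\in C^{1,\gamma}(\overline A)$.
* **(ii)** $\psi\in C(\overline A)$, and $(\Omega\times\mathbb R)\setminus\{x\in\overline A,\ t\le\psi(x)\}$ has $C^{1,\gamma}$ boundary.
* **(iii)** $A=\Omega$, $\psi\in C^{1,\gamma}(\overline\Omega)$, and for some $M,\varrho>0$,
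$$\varphi(x)\le\psi(x_0)+\nabla\psi(x_0)\cdot(x-x_0)+M|x-x_0|^{1+\gamma}\quad\text{for }x_0\in\partial\Omega,\ x\in B_\varrho(x_0)\setminus\Omega .$$

**Theorem 1 (the criterion).**

**(a)** *If $D\ne\emptyset$, the following are equivalent: condition (T); $u_s\to-\infty$ locally uniformly in $D$; $m_s\to-\infty$.*

**(b)** *Assume (T) and (G). There are $C,s_0>0$ such that, for $s<s_0$,*
$$u_s=\psi\ \text{ a.e. in }A,\qquad |f_s(u_s)|\le C\ \text{ a.e. in }\Omega\setminus A .$$
*Moreover $\operatorname{ess\,sup}_{\Omega\setminus A}u_s\to-\infty$. The constants depend on $A$ and $\psi$ only through $r,\gamma,\|\psi\|_\infty$.*

**(c)** *If (T) fails, there is a polynomial obstacle on $A=\Omega$, satisfying (G), for which $u_s\not\equiv\psi$ along a sequence $s\to0$. For any $\varphi$ and any $A\neq\emptyset$, there is $\psi\in C^1(\mathbb R^n)$ such that $u_s\not\equiv\psi$ in $A$ for every small $s$.*

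In case (i), one threshold $s_0$ works for all the obstacles $\varepsilon\psi$, $0\le\varepsilon\le1$. Part (c) shows that $C^{1,\gamma}$ regularity of the obstacle cannot be lowered to $C^1$.

For a bounded measurable set $E$, a point $x\in E$ and any $R\ge\operatorname{diam}E$, put
$$\kappa_E(x)=\int_{B_R(x)\setminus E}k_0(x-y)\,dy-\log R,\qquad P_0(E)=\int_E\kappa_E .$$
These quantities do not depend on $R$. Up to normalization, $P_0$ is the $0$-fractional perimeter of [DNP]. Define
$$\lambda(D)=\inf_{E\subset D,\,|E|>0}\frac{P_0(E)}{|E|},\qquad V_s(h)=\frac12\iint_{D\times D}|[h]|\,k_s(x-y)\,dx\,dy,$$
$$J(h)=V_0(h)+\frac12\int_D(h-\kappa_D)^2 .$$

**Theorem 2 (universal profile).** *Assume (T), $D\neq\emptyset$, and that $A$ is empty or Lipschitz. Then $J$ has a unique minimizer $h_D\in L^2(D)$. It belongs to $C^{1/2}_{\rm loc}(D)$, and*
$$f_s(u_s)\to h_D\quad\text{locally uniformly in $D$ and in $L^p(D)$ for all }p<\infty .$$
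*Moreover $f_s(m_s)\to\inf_Dh_D=\lambda(D)$. If $D$ is a ball of radius $\rho$, then*
$$h_D\equiv\lambda_n-\log\rho,\qquad \lambda_n=\frac12\int_0^1\frac{1-t^{n/2}}{1-t}\,dt .$$

The limit $h_D$ depends on neither $\varphi$ nor $\psi$.

**Theorem 3 (the depth).** *Let $D\ne\emptyset$. Let $Q$ be a nonempty compact subset of $D$; if (G) holds, $Q=D$ is also allowed.*

**(a)** *If $\bar a<1/2$, then*
$$\liminf_{s\to0}\ \inf_Q|u_s|^s\ge\frac2{1+2\bar a}.$$
*This is optimal: for each $\bar a\in[0,1/2)$ there is a datum for which $\liminf|m_s|^s=2/(1+2\bar a)$.*

**(b)** *If $a$ exists and $a<1/2$, the lower bound improves to $2-2a$. If in addition $\varphi(y)\ge-|y|^{1+o(1)}$ at infinity, then $|u_s|^s\to2-2a$ uniformly on $Q$.*

**(c)** *Let $\phi\in L^\infty(\mathbb S^{n-1})$, and suppose that $\int_{|y|>1}\big|\varphi(y)-|y|\phi(y/|y|)\big|\,|y|^{-n-1}dy<\infty$. Put*
$$W(s)=\frac1{\omega_n}\int_{\mathbb S^{n-1}}\int_0^\infty\sigma^s\,\Gamma_s'(\sigma+\phi(e))\,d\sigma\,de,\qquad c_\phi=\exp\frac{W'(0)}{W(0)}.$$
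*Then $a$ exists and $W(0)=2-2a$. If $a<1/2$ and $A$ is empty or Lipschitz, then, locally uniformly in $D$,*
$$u_s(x)=-(1+o(1))\,c_\phi\,e^{-h_D(x)}\,(2-2a)^{1/s}.$$
*The same formula holds for $m_s$, with $\lambda(D)$ in place of $h_D(x)$.*

**(d)** *If $\varphi(y)=o(|y|)$, so that $a=1/2$, and (T) holds, then $\log|u_s|/f_s(0)\to1$ uniformly on $Q$.*

**Example 1.** Take $\Omega=(-1,1)$, $A=\emptyset$ and $\varphi=-|y|$. Then $\lambda_1=1-\log2$ and
$$W(s)=2^{s/2}\int_0^{3\pi/4}\sin^s\vartheta\,d\vartheta\Big/\int_0^{\pi/2}\sin^s\vartheta\,d\vartheta.$$
With $\mathsf G$ denoting Catalan's constant, Theorem 3(c) gives
$$u_s(x)\sim-2\sqrt2\;e^{\frac{2\mathsf G}{3\pi}-1}\,(3/2)^{1/s}.$$

**Example 2.** The data $\varphi=-|y|(\log(e+|y|))^{-\beta}$, with $\beta>0$, all have $a=1/2$. Here $f_s(0)\asymp\int_0^\infty(1+\tau)^{-\beta}e^{-s\tau}d\tau$. So the graphs tend to $-\infty$ exactly when $\beta\le1$. For $\beta<1$ we have $\log|u_s|\asymp s^{\beta-1}$. For $\beta=1$ we have $|u_s|=s^{-1/\Lambda_0+o(1)}$.

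## 3. The far field and two barriers

Fix $R\ge2$ with $\Omega\subset B_{R/2}$, and let $L=\|\varphi\|_{L^\infty(B_{2R})}$. From now on $s\le1/4$, and we often write $u=u_s$. Constants never depend on $s$. In this section they depend only on $n,R,\varphi$.

The function $\Gamma_s$ is odd and increasing, $\Gamma_s\to\Gamma_0$ uniformly as $s\to0$, and
$$1-|\Gamma_s(\sigma)|+(1+|\sigma|)\Gamma_s'(\sigma)\le\frac C{1+|\sigma|}. \tag{1}$$
Let $c_s=(2\Lambda_s\omega_n)^{-1}$. A change of variables gives, for $X=(x,\tau)$ and $b\in[-\infty,\infty]$,
$$\Gamma_s\Big(\frac{\tau-b}{|x-y|}\Big)k_s(x-y)=c_s\int_{\mathbb R}\frac{\operatorname{sgn}(t-b)}{|X-(y,t)|^{n+1+s}}\,dt. \tag{2}$$

For $x\in\Omega$ put
$$F_s(x,t)=\int_{|y-x|>R}\Gamma_s\Big(\frac{t-\varphi(y)}{|x-y|}\Big)k_s(x-y)\,dy,$$
and let $N(v,w)=\frac12\iint_{|x-y|<R}Z_v[w]k_s(x-y)\,dx\,dy$. Since $Z_u$ is antisymmetric, (F1) gives
$$N(u,w)+\int_\Omega F_s(x,u(x))\,w(x)\,dx\ge0\qquad\text{if $w$ is bounded and }u+w\in\mathcal K_s. \tag{3}$$
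Such a $w$ belongs to $W^{s,1}(\mathbb R^n)$, so the integrals converge absolutely.

**Lemma 1.** *Let $\ell_s=(1-R^{-s})/s$. There is a bounded nondecreasing function $\eta$, independent of $s$, with $\eta(-\infty)=0$, such that for all $x\in\Omega$ and $t\in\mathbb R$,*
$$0<f_s'(t)\le\eta(t),\qquad |F_s(x,t)-f_s(t)-\ell_s|\le\eta(t).$$

*Proof.* Let
$$q_t(y)=\Big(1+\frac{(\varphi(y)-t)_+}{1+|y|}\Big)^{-1},\qquad\eta(t)=C\int_{\mathbb R^n}\frac{q_t(y)}{(1+|y|)^{n+1}}\,dy.$$
Then $\eta$ is bounded and nondecreasing, and $\eta(-\infty)=0$ by dominated convergence. If $\rho$ is comparable to $1+|y|$ and $\sigma=(t-\varphi(y))/\rho$, then (1) gives
$$1+\Gamma_s(\sigma)+(1+|\sigma|)\Gamma_s'(\sigma)\le Cq_t(y).$$
Differentiation under the integral sign proves the first claim.

For the second, put $\Theta(\rho,y)=\omega_n^{-1}(1+\Gamma_s(\sigma))\rho^{-n-s}$. Then
$$F_s(x,t)-f_s(t)-\ell_s=\int_{|y-x|>R}\Theta(|x-y|,y)\,dy-\int_{|y|>1}\Theta(|y|,y)\,dy .$$
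For $|y|\le2R$, both integrands are at most $Cq_t(y)$. For $|y|>2R$, their difference is at most $Cq_t(y)|y|^{-n-1}$ in absolute value, by the mean value theorem in $\rho$. ∎

In particular, the $f_s$ are uniformly Lipschitz and $|F_s-f_s|\le C$. Under (T), therefore, $f_s(t)\to+\infty$ for each fixed $t$.

**Lemma 2.** *If $m_s<-L$, then $f_s(m_s)\ge-C$. Consequently, under (T), $f_s(m_s)\ge-C$ for all small $s$.*

*Proof.* Let $m_s<t<-L$ and $w=(t-u)_+\chi_\Omega\not\equiv0$. Only pairs of points in $B_{2R}$ contribute to $N(u,w)$, and there $w=(t-u)_+$. So $Z_u[w]\le0$, and (3) gives $0\le(f_s(t)+C)\int w$. Now let $t\downarrow m_s$.

If instead $m_s\ge-L$ and (T) holds, then $f_s(m_s)\ge f_s(-L)\ge0$ for small $s$. ∎

The next lemma is a variational form of the tangent-ball estimate of [BLV]. It requires no sliding argument and no regularity of $u$.

**Lemma 3.** *Let $K\subset\{t>t_0\}$ be $(r,\gamma)$-round, with $|K\cap S|=0$, and let $s\le\gamma/2$. There is $C_0=C_0(n,R,\varphi)$ such that*
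$$f_s(t_0)>C_0r^{-s}\big(\gamma^{-1}+\log(1/r)\big)\quad\Longrightarrow\quad|K\cap\mathrm{Sg}(u)|=0 .$$

*Proof.* Let $b(x)=\inf\{t:(x,t)\in K\}$, with $\inf\emptyset=+\infty$, and let $w=(u-b)_+$. By Fubini's theorem, $b\ge\varphi$ a.e. outside $\Omega$ and $b\ge\psi$ a.e. in $A$.

The sublevel sets of $b$ are convex subsets of a fixed ball. By the coarea formula, $\min(b,M)$ is a bounded $BV_{\rm loc}$ function for every $M$. Since $u$ is bounded in $\Omega$, it follows that $w$ is bounded and $u-w=\min(u,b)\in\mathcal K_s$.

Define $Z_b$ using $\Gamma_s(\pm\infty)=\pm1$, and set $Z_b=0$ when both values of $b$ are infinite. If $w(x)>w(y)$, then $u(x)-u(y)\ge b(x)-b(y)$. Hence $Z_u[w]\ge Z_b[w]$, and
$$N(u,w)\ge N(b,w)=\lim_{\epsilon\to0}\int w(x)\int_{\epsilon<|y-x|<R}Z_b(x,y)k_s(x-y)\,dy\,dx. \tag{4}$$

Fix $x$ with $b(x)<\infty$. Let $X=(x,b(x))\in\partial K$, with its vector $\nu$, and put
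$$\Sigma=\{Y:0\le(Y-X)\cdot\nu\le r^{-\gamma}|Y-X|^{1+\gamma}\}.$$
For $Y=(y,t)$, roundness gives
$$\operatorname{sgn}(t-b(y))\ge\operatorname{sgn}((Y-X)\cdot\nu)-2\chi_\Sigma(Y).$$
Insert this in (2). The first term on the right integrates to zero over $\{\epsilon<|y-x|<R\}$, by the symmetry $Y\mapsto2X-Y$.

The set $\Sigma\cap\{|y-x|<R\}$ occupies a fraction at most $C\min\{(\rho/r)^\gamma,1,R/\rho\}$ of the sphere $\partial\mathcal B_\rho(X)$. So the inner integral in (4) is at least
$$-C\int_0^\infty\min\{(\rho/r)^\gamma,1,R/\rho\}\frac{d\rho}{\rho^{1+s}}\ge-Cr^{-s}\big(\gamma^{-1}+\log(1/r)\big).$$
On $\{w>0\}$ we have $u>t_0$, so $F_s(x,u)\ge f_s(t_0)-C$. Applying (3) to $-w$ gives
$$\Big(f_s(t_0)-C_0r^{-s}\big(\gamma^{-1}+\log(1/r)\big)\Big)\int w\le0 .$$
Thus $w=0$. ∎

For $x\in D$ let $d(x)=\min\{1,\operatorname{dist}(x,\partial D)\}$. The ball $\mathcal B_{d(x)}((x,u(x)))$ avoids $S$, lies in $\{t>u(x)-1\}$, and meets $\mathrm{Sg}(u)$ in positive measure. Lemmas 3 and 1 therefore give
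$$f_s(u_s(x))\le C\,d(x)^{-s}\big(1+\log(1/d(x))\big)\qquad(x\in D). \tag{5}$$

## 4. Proof of Theorem 1

**Lemma 4.** *Each of (i), (ii), (iii) implies (G).*

*Proof.* Let $K_\rho=\{(y,t):|y|^{1+\gamma}+|t-\rho|^{1+\gamma}<\rho^{1+\gamma}\}$. The defining function of $K_1$ has a $\gamma$-Hölder gradient that does not vanish on $\partial K_1$. By Taylor's formula and scaling, $K_\rho$ is $(c\rho,\gamma)$-round.

The set $K_\rho$ has diameter $2\rho$ and contains the open segment from $0$ to $2\rho e_{n+1}$. By convexity of $|t-\rho|^{1+\gamma}$, it lies in $\{t>\frac12\rho^{-\gamma}|y|^{1+\gamma}\}$.

Let $U$ be an open set with uniformly $C^{1,\gamma}$ boundary. For all small $\rho$, these properties show that each point of $\partial U$ is touched by a congruent copy of $K_\rho$ contained in $U$, with axis along the normal. These copies cover all points of $U$ at distance less than $2\rho$ from $\partial U$. Every other point of $U$ is the centre of a copy contained in $U$. So $U$ is a union of copies of $K_\rho$.

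This proves case (ii), since that set is cylindrical for large $|t|$. In case (i), apply it to $D\times\mathbb R$ and to the epigraph of a compactly supported extension of $\psi$, with $2\rho<\operatorname{dist}(A,\partial\Omega)$.

In case (iii), enlarge $M$. The assumed inequality then holds also for $x_0\in\Omega$, as one sees by applying it at a point of $\partial\Omega$ on the segment $[x_0,x]$. Its right side also dominates $\psi(x)$ for $x\in\Omega$. Touch the graph of the right side from above at $(x_0,\psi(x_0))$ by a copy of $K_\rho$, where $\rho<\varrho/2$ is independent of $x_0$. The upward translates of this copy avoid $S$ and cover $\{x_0\}\times(\psi(x_0),\infty)$. ∎

**Proof of (a).** Under (T), $f_s(t)\to+\infty$ for each $t$. So (5) and the monotonicity of $f_s$ give $u_s\to-\infty$ locally uniformly in $D$. This in turn implies $m_s\to-\infty$.

Suppose now that $m_s\to-\infty$, but that $f_s(0)$ is bounded above along a sequence $s\to0$. By Lemma 2, $f_s(m_s)\ge-C$. Along the sequence, Fatou's lemma gives
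$$I:=\int_{|y|>1}\Big(1+\Gamma_0\Big(\frac{-\varphi(y)}{|y|}\Big)\Big)k_0(y)\,dy\le\liminf\big(f_s(0)-f_s(m_s)\big)<\infty .$$
Since $g_s\le g_0$, we have $1+\Gamma_s\le(\Lambda_0/\Lambda_s)(1+\Gamma_0)$. Therefore
$$f_s(m_s)\le f_s(0)\le CI-1/s\to-\infty,$$
which is a contradiction.

**Proof of (b).** Fix $\mu>C_0r^{-1}(\gamma^{-1}+\log(1/r))$. For small $s$ let $t_s=f_s^{-1}(\mu)$. By (T), $t_s\to-\infty$.

The sets $K$ in (G) are open, so countably many of them have the same union. Any of them that meets $\{t>t_s+1\}$ lies in $\{t>t_s\}$. By Lemma 3, up to a null set,
$$\mathrm{Sg}(u_s)\cap\big(\Omega\times(t_s+1,\infty)\big)\subset S .$$
Thus $u_s\le t_s+1$ a.e. in $\Omega\setminus A$, and $\psi\le u_s\le\max(\psi,t_s+1)$ a.e. in $A$. So $u_s=\psi$ in $A$ once $t_s+1\le-\|\psi\|_\infty$. Finally, Lemmas 1 and 2 give $-C\le f_s(u_s)\le\mu+C$ a.e. in $\Omega\setminus A$.

**Proof of (c).** Suppose that $u_s=\psi$ a.e. on a ball $B_{2\rho}(x_0)\subset A$, with $\rho\le1$, and that $\psi$ is convex there. For $x\in B_\rho(x_0)$ set
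$$\Xi(x)=\frac12\int_{|z|<\rho}\big(-Z_\psi(x,x+z)-Z_\psi(x,x-z)\big)k_s(z)\,dz .$$
The integrand is nonnegative by convexity. Test (3) with $0\le w\in C_c^\infty(B_\rho(x_0))$, write $N(u,w)$ as a limit as in (4), and use monotone convergence. This gives $\Xi\le f_s(\psi)+C_\rho$ a.e. in $B_\rho(x_0)$, with $C_\rho$ independent of $\psi$. By Fatou's lemma,
$$\Xi(x_0)\le f_s(\psi(x_0))+C_\rho. \tag{6}$$

Take $A=\Omega$ and $\psi=L+1+M|x-x_0|^2$. This obstacle satisfies (iii), and $\Xi(x_0)\ge c\log(M\rho)$. If $f_s(0)$ is bounded above along a sequence, then for large $M$ inequality (6) fails along that sequence.

For the second assertion, take $\psi\in C^1$ equal to $|x-x_0|/\log(1/|x-x_0|)$ near $x_0$. It is convex near $x_0$, and $\Xi(x_0)=\infty$ for every $s$. So (6) fails again. ∎

## 5. Proof of Theorem 2

Constants may now depend on $D$ and $\psi$. Since $\partial D\subset\partial\Omega\cup\partial A$, we have $|\{x\in D:d(x)<t\}|\le Ct$. This has two consequences.

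* For each $p<\infty$, the right side of (5) is dominated, for small $s$, by a fixed function in $L^p(D)$.
* Bounded functions in $W^{s,1}(D)$, extended by zero, belong to $W^{s,1}(\mathbb R^n)$.

Also $|\kappa_D|\le C(1+\log(1/d))$. So $J$ is proper, lower semicontinuous and strongly convex on $L^2(D)$. It has a unique minimizer $h_D$, and
$$\tfrac12\|h-h_D\|_2^2\le J(h)-J(h_D). \tag{7}$$
Put $h_s=f_s(u_s)|_D$. By Lemma 2 and (5), $h_s$ is bounded in each $L^p(D)$, $p<\infty$, as $s\to0$.

### Step 1. Convergence in $L^p$

Let $w\in W^{s,1}(D)$ be bounded. Applying (3) to $\pm w$ gives
$$\frac12\iint_{D\times D}Z_u[w]\,k_s+\int_D(h_s-\kappa_s)w=0, \tag{8}$$
where
$$\kappa_s(x)=-\int_{B_R(x)\setminus D}Z_u(x,y)k_s(x-y)\,dy-\big(F_s(x,u(x))-f_s(u(x))\big).$$
We have $u_s\ge-\max(L,\|\psi\|_\infty)$ a.e. on $B_{2R}\setminus D$, while $u_s(x)\to-\infty$ for $x\in D$. So $Z_u\to-1$ in the last integral. Together with Lemma 1, this gives $\kappa_s\to\kappa_D$ pointwise. Since $|\kappa_s|\le Cd^{-s}(1+\log(1/d))$, the convergence also holds in $L^2(D)$.

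Because $f_s$ is increasing, $Z_u$ and $[h_s]$ have the same sign. By (1) and Lemma 1,
$$0\le|[h_s]|-Z_u[h_s]=(1-|Z_u|)\,|[h_s]|\le C|x-y|\big(\eta(u(x))+\eta(u(y))\big).$$
The integral of the right side against $k_s$ over $D\times D$ is at most $C\int_D\eta(u_s)$, which tends to $0$.

Let $v$ be Lipschitz, and take $w=v-h_s$ in (8). Using the last estimate and the inequality $\xi(\xi-\xi')\ge\frac12\xi^2-\frac12\xi'^2$, we get
$$V_s(h_s)+\tfrac12\|h_s-\kappa_s\|_2^2\le V_s(v)+\tfrac12\|v-\kappa_s\|_2^2+o(1).$$
Now $V_s\ge R^{-s}V_0$ and $V_s(v)\to V_0(v)$. Hence $\limsup J(h_s)\le J(v)$.

We claim that the infimum of $J$ over Lipschitz functions is $J(h_D)$. Truncation does not increase $V_0$, so it suffices to approximate a bounded $h$ with $V_0(h)<\infty$. Extend $h$ by zero. Since $\log d\in L^1(D)$,
$$\int_{|z|<R}\|h(\cdot+z)-h\|_{L^1(\mathbb R^n)}\,k_0(z)\,dz<\infty .$$
Mollification does not increase the $L^1$ norms of these differences. By dominated convergence in $z$, the mollifications $h^\epsilon$ satisfy $V_0(h^\epsilon-h)\to0$. They also converge to $h$ in $L^2$, which proves the claim.

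Thus $J(h_s)\to J(h_D)$. By (7), $h_s\to h_D$ in $L^2$. Interpolation gives convergence in every $L^p$, $p<\infty$.

### Step 2. Locally uniform convergence

Let $B_{2\rho}(x_1)\subset D$ with $\rho\le1$. Let $|x_2-x_1|\le\delta_0$, where $\delta_0=\delta_0(\rho)$ is small. Put $t_i=u(x_i)$, and suppose that $\tau=t_2-t_1>0$. We claim that
$$f_s(t_2)-f_s(t_1)\le C_\rho|x_1-x_2|^{1/2}+4\eta(t_2+1). \tag{9}$$
We compare $E=\mathrm{Sg}(u)$ with $E'=\mathrm{Sg}(u-\tau)\subset E$ using balls of variable radius, a device from Caffarelli's work on free boundaries. In this step constants may depend on $\rho$.

*Contact points.* Let $X_1=(x_1,t_1)$, $\mathcal B=\mathcal B_\rho(X_1)$ and $\zeta(X)=(1-|X-X_1|^2/\rho^2)_+^3$. Then $\zeta\in C^2$ and $|\nabla\zeta|\le C\zeta^{1/2}$. Set
$$\delta=\min_{X\in\mathcal B\setminus E}\frac{\operatorname{dist}(X,E')}{\zeta(X)} .$$
By continuity of $u$ in $D$, the set $\overline{\mathcal B}\setminus E$ is compact and disjoint from $\overline{E'}$. So the minimum is positive and is attained at some point $\bar X$. Since $(x_2,t_1)\in\overline{E'}$, we have $\delta\le|x_1-x_2|$.

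Let $\bar Y\in\partial E'$ be a point nearest to $\bar X$. Put $z=\zeta(\bar X)$ and $r=|\bar X-\bar Y|=\delta z$. The ball $\mathcal B_r(\bar X)$ touches $E'$ from outside at $\bar Y$.

The function $q(X)=|X-\bar Y|^2-\delta^2\zeta(X)^2$ satisfies $\{q<0\}\subset E$ and $q(\bar X)=0$. For small $\delta_0$, we also have $|\nabla q(\bar X)|\ge r$ and $D^2q\le4\,\mathrm{Id}$. Hence a ball of radius $r/4$ touches $E$ from inside at $\bar X$.

For small $\delta_0$, the map
$$\Phi(X)=X+\delta\zeta(X)\frac{\bar Y-\bar X}r$$
is a diffeomorphism equal to the identity outside $\mathcal B$. In particular $\bar Y=\Phi(\bar X)\in\mathcal B$. We may therefore write $\bar X=(\bar x,u(\bar x))$ and $\bar Y=(\bar y,u(\bar y)-\tau)$.

By the definition of $\delta$ and the openness of $E'\cap\mathcal B$, the map $\Phi$ sends the complement of $E$ into the complement of $E'$. With $\chi=1-2\chi_E$ and $\chi'=1-2\chi_{E'}$, this says that $\chi'\circ\Phi\ge\chi$.

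*Comparison of curvatures.* Put $\mathcal C_x=B_R(x)\times\mathbb R$ and
$$I=\mathrm{p.v.}\!\int_{\mathcal C_{\bar x}}\frac{\chi(X)\,dX}{|X-\bar X|^{n+1+s}},\qquad I'=\mathrm{p.v.}\!\int_{\mathcal C_{\bar y}}\frac{\chi'(Y)\,dY}{|Y-\bar Y|^{n+1+s}} .$$
The graph is smooth over $D$. So the principal values may be taken with balls or with cylinders, as one sees by subtracting the tangent half-space. By (F2) and (2),
$$F_s(\bar x,u(\bar x))=-c_sI,\qquad F_s(\bar y,u(\bar y))=-c_sI'.$$

Let $\epsilon=r^2$. By the tangent balls and the symmetry argument of Lemma 3, the ball $\mathcal B_\epsilon(\bar X)$ contributes at most $C\epsilon^{1-s}/r\le C\delta^{1/2}$ to $I$. Likewise $\mathcal B_\epsilon(\bar Y)$ contributes at least $-C\delta^{1/2}$ to $I'$.

For the remaining parts, set $\beta(X)=\delta\big(z^{1/2}+\min\{1,|X-\bar X|\}\big)$. The bounds on $\zeta$ give
$$|\det D\Phi(X)-1|+\Big|\frac{|\Phi(X)-\bar Y|}{|X-\bar X|}-1\Big|\le C\beta(X).$$
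Thus $\Phi(\mathcal B_\epsilon(\bar X))$ lies between the balls about $\bar Y$ of radii $\epsilon(1\pm C\delta z^{1/2})$. Also $\Phi(\mathcal C_{\bar x})=\mathcal C_{\bar x}$ and $|\bar x-\bar y|\le r$.

Therefore, replacing the domain $\mathcal C_{\bar y}\setminus\mathcal B_\epsilon(\bar Y)$ in $I'$ by $\Phi(\mathcal C_{\bar x}\setminus\mathcal B_\epsilon(\bar X))$ costs at most $Cr+C\delta z^{1/2}\epsilon^{-s}$. Changing variables and restoring the kernel $|X-\bar X|^{-n-1-s}$ costs at most
$$C\int_{\mathcal C_{\bar x}\setminus\mathcal B_\epsilon(\bar X)}\frac{\beta(X)\,dX}{|X-\bar X|^{n+1+s}}\le C\delta\big(z^{1/2}\epsilon^{-1/4}+1\big).$$
Both costs are at most $C\delta^{1/2}$, because $s\le1/4$ and $\epsilon^{-1/4}=(\delta z)^{-1/2}$. Since $\chi'\circ\Phi\ge\chi$, we conclude that $I'\ge I-C\delta^{1/2}$. That is,
$$F_s(\bar y,u(\bar y))\le F_s(\bar x,u(\bar x))+C\delta^{1/2}.$$
Finally, $|u(\bar x)-t_1|<1$ and $|u(\bar y)-t_2|<1$. Lemma 1 now gives (9).

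On compact subsets of $D$, $\eta(u_s+1)\to0$ uniformly. So for nearby points in such a set,
$$|h_s(x_1)-h_s(x_2)|\le C|x_1-x_2|^{1/2}+o(1),$$
uniformly. By Step 1, $h_D\in C^{1/2}_{\rm loc}(D)$. Comparing $h_s$ with its averages over small balls gives locally uniform convergence.

### Step 3. The lowest point

Since $f_s(m_s)\le h_s$ in $D$, we have $\limsup f_s(m_s)\le\inf h_D$.

For the reverse inequality, let $U=\{x\in D:u<m_s+2\}$ and $w=(m_s+1-u)_+\chi_\Omega\not\equiv0$. For small $s$, we have $u\ge m_s+2$ a.e. on $B_{2R}\setminus U$. As in Lemma 2, the integrand of $N(u,w)$ is nonpositive. If $w(x)>0$ and $y\in B_R(x)\setminus U$, then $w(y)=0$ and $Z_u(x,y)\le-\Gamma_s(1/R)\le-c$. So (3) gives
$$c\int w(x)\int_{B_R(x)\setminus U}k_s(x-y)\,dy\,dx\le\big(f_s(m_s+1)+C\big)\int w\le C\int w .$$
The kernel is radially decreasing, so the inner integral is at least $R^{-s}n^{-1}\log(|B_R|/|U|)$. Hence $|U|\ge c'>0$, uniformly in $s$. Averaging over $U$ gives
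$$\inf h_D\le f_s(m_s)+2\eta(m_s+2)+\|h_s-h_D\|_1/c' .$$
Thus $f_s(m_s)\to\inf h_D$.

### Step 4. The Cheeger constant and the ball

We adapt the classical link between total variation minimization and Cheeger sets (see [ACC]). Write $h=h_D$. Minimality and convexity give
$$V_0(h+w)-V_0(h)+\int_D(h-\kappa_D)w\ge0\qquad(w\in L^2(D)). \tag{10}$$
For $E\subset D$ we have $P_0(E)=V_0(\chi_E)+\int_E\kappa_D$. Taking $w=-\chi_E$ in (10) and using the triangle inequality, we get $\int_Eh\le P_0(E)$. Hence $\inf h\le\lambda(D)$.

Now take $w=(t-h)_+$, for which $V_0(h+w)=V_0(h)-V_0(w)$. By the coarea formula and (10),
$$\lambda(D)\int w\le\int_0^\infty P_0(\{w>\sigma\})\,d\sigma=V_0(w)+\int\kappa_Dw\le\int hw\le t\int w .$$
So $w=0$ whenever $t<\lambda(D)$. This proves $\inf h=\lambda(D)$.

The two segments into which a point $x$ divides a chord of $B_\rho$ have product of lengths $\rho^2-|x|^2$. Polar coordinates then give $\kappa_{B_\rho}(x)=-\frac12\log(\rho^2-|x|^2)$. Integrating, we find $P_0(B_\rho)/|B_\rho|=\lambda_n-\log\rho$.

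Apply the Riesz rearrangement inequality to the kernels $\min(k_0,j)\chi_{B_R}$ and let $j\to\infty$. This shows that balls minimize $P_0$ at fixed volume. Since $\lambda_n-\log\rho$ decreases in $\rho$, we get $\lambda(B_\rho)=P_0(B_\rho)/|B_\rho|$. For $D=B_\rho$ we therefore have $h\ge\lambda(D)$ and $\int_Dh\le\lambda(D)|D|$. Hence $h\equiv\lambda(D)$. ∎

**Remark.** The profile need not be constant. Let $D=\Omega$ be a square, and let $E$ be its intersection with a disc of radius $\epsilon$ about a vertex. Then $\kappa_D\ge\frac34\log\frac1\epsilon-C$ on $E$, and $V_0(\chi_E)\le(\frac14\log\frac1\epsilon+C)|E|$. By (10) with $w=\chi_E$, the mean of $h_D$ on $E$ is at least $\frac12\log\frac1\epsilon-C$. So $h_D$ is unbounded. In particular, the uniform bound in Theorem 1(b) can fail without (G).

## 6. Proof of Theorem 3

Under (T), Lemma 2, estimate (5) and Theorem 1(b) give, for small $s$,
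$$-C\le f_s(m_s)\le f_s(u_s)\le C\quad\text{on }Q. \tag{11}$$
It remains to analyse the scalar function $f_s$.

Let $\theta(\tau)\in[0,1]$ be the mean of $\frac12(1+\Gamma_0(\varphi(y)/|y|))$ over the sphere $|y|=e^\tau$, and put
$$a(s)=\int_0^\infty\theta(\tau/s)e^{-\tau}\,d\tau .$$
In the variable $\tau=s\log|y|$, the measure $sk_s(y)\,dy$ is $e^{-\tau}d\tau$ times normalized surface measure. Hence
$$sf_s(0)=1-2a(s)+o(1).$$
The region $\{|y|\le1\}\setminus\mathcal B_1$ contributes $O(1)$ to the integral defining $\bar a$. So (2) gives
$$s\int_{\mathrm{Sg}(\varphi)\setminus\mathcal B_1}|Y|^{-n-1-s}dY=a(s)/c_0+o(1).$$
The same computation for the whole space shows that $1/c_0=\omega_{n+1}$. Thus $\bar a=\limsup a(s)$, and $a$ exists exactly when $a(s)$ converges.

Fix $T>0$ and consider the integrand $\Gamma_s((-e^{T/s}-\varphi(y))/|y|)$ at $|y|=e^{\tau/s}$.

* For $\tau>T$ it equals $-\Gamma_0(\varphi(y)/|y|)+o(1)$.
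* For $0<\tau<T$ it is at least $-1$. It tends to $-1$ if $\varphi(y)\ge-|y|^{1+o(1)}$.

By dominated convergence,
$$sf_s(-e^{T/s})\ge2e^{-T}-1-2\int_T^\infty\theta(\tau/s)e^{-\tau}d\tau+o(1), \tag{12}$$
with equality if $\varphi(y)\ge-|y|^{1+o(1)}$.

**Proof of (b).** We use Karamata's argument. For each $\xi>0$,
$$\int_0^\infty\theta(\tau/s)e^{-\xi\tau}d\tau=a(\xi s)/\xi\to a/\xi .$$
These exponentials span a dense subspace of $L^1(0,\infty)$. Hence $\theta(\cdot/s)\to a$ weakly-$*$ in $L^\infty$. The right side of (12) therefore tends to $(2-2a)e^{-T}-1$.

If $e^T<2-2a$, then $f_s(-e^{T/s})\to+\infty$, and (11) gives $u_s<-e^{T/s}$ on $Q$ for small $s$. If $e^T>2-2a$ and equality holds in (12), then $f_s(-e^{T/s})\to-\infty$, and (11) gives $m_s>-e^{T/s}$.

**Proof of (a).** The right side of (12) is at least $2e^{-T}-1-2\bar a+o(1)$. If $e^T<2/(1+2\bar a)$, then (11) gives $u_s<-e^{T/s}$ on $Q$ for small $s$. This proves the lower bound.

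For optimality when $\bar a=0$, apply (b) to $\varphi=-|y|\log(2+|y|)$.

Now let $\alpha\in(0,1/2)$ be the prescribed value of $\bar a$. By continuity, choose $q>1$ with
$$\max_{\xi>0}(e^{-\xi}-e^{-q\xi})=\alpha.$$
The maximum is attained at $\xi_*=\log q/(q-1)$, and $q\xi_*>1$. Hence $e^{-\xi_*}<\alpha+e^{-1}<\alpha+\frac12$. This means that
$$T_*:=\log\frac2{1+2\alpha}<\xi_* .$$

Choose $\tau_j>0$ with $\tau_{j+1}>q\tau_j$ and $\tau_{j+1}/\tau_j\to\infty$. Let $\mathcal I=\bigcup_j[\tau_j,q\tau_j]$. Define $\varphi(y)=\pm|y|\log(2+|y|)$, with the plus sign exactly when $\log|y|\in\mathcal I$. Then $\theta-\chi_{\mathcal I}\to0$ at infinity.

For fixed $\epsilon>0$ and small $s$, the window $[\epsilon/s,1/(\epsilon s)]$ meets at most one of the intervals. Its complement has weight at most $\epsilon+e^{-1/\epsilon}$ for the measure $se^{-s\tau}d\tau$. Each interval has weight at most $\alpha$. Therefore $\limsup a(s)\le\alpha$.

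Along $s_j=\xi_*/\tau_j$ we have $\theta(\cdot/s_j)\to\chi_{[\xi_*,q\xi_*]}$ a.e. So $\bar a=\alpha$. For $T_*<T<\xi_*$, equality in (12) gives
$$s_jf_{s_j}(-e^{T/s_j})\to2e^{-T}-1-2\alpha<0.$$
By (11), $|m_{s_j}|^{s_j}\le e^T$ for large $j$. Let $T\downarrow T_*$.

**Proof of (c).** First let $\varphi(y)=|y|\phi(y/|y|)$ and $M\ge1$. The substitution $\sigma=M/|y|$ gives
$$f_s(-M)+\frac1s=\frac{M^{-s}}{\omega_n}\int_{\mathbb S^{n-1}}\int_0^M\big(1-\Gamma_s(\sigma+\phi(e))\big)\sigma^{s-1}\,d\sigma\,de .$$
By (1), extending the inner integral to $\infty$ changes the right side by $O(1/M)$. Integration by parts then yields
$$f_s(-M)=\frac{W(s)M^{-s}-1}s+\epsilon_s(M), \tag{13}$$
where $\sup_s|\epsilon_s(M)|$ is bounded and tends to $0$ as $M\to\infty$.

Formula (13) persists for the general $\varphi$ in (c). Indeed, the change in the integrand of $f_s(-M)$ is dominated by $C\big|\varphi(y)-|y|\phi(y/|y|)\big|\,|y|^{-n-1}$. For fixed $y$ it tends to $0$ as $M\to\infty$, uniformly in $s$.

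Taking $M=1$ and using Lemma 1, we get $sf_s(0)\to W(0)-1$. So $a$ exists and $W(0)=2-2a$.

Now let $a<1/2$, take $M=|u_s(x)|$ in (13), and apply Theorem 2. Locally uniformly in $D$,
$$|u_s(x)|=W(s)^{1/s}\big(1+s(h_D(x)+o(1))\big)^{-1/s}=(1+o(1))\,W(s)^{1/s}e^{-h_D(x)} .$$
By dominated convergence, $W$ is differentiable at $0$. Hence $W(s)^{1/s}=(1+o(1))\,c_\phi W(0)^{1/s}$. The same computation with $M=|m_s|$ gives the last assertion.

**Proof of (d).** Here $\theta\to\frac12$, so $sf_s(0)\to0$. The same substitution gives
$$M^{1+s}f_s'(-M)=\frac1{\omega_n}\int_{\mathbb S^{n-1}}\int_0^M\Gamma_s'\Big(\sigma+\frac{\varphi(Me/\sigma)}{M/\sigma}\Big)\sigma^s\,d\sigma\,de .$$
The ratio $\varphi(y)/|y|$ is bounded on $|y|\ge1$ and tends to $0$ at infinity. By dominated convergence, the right side tends to $\int_0^\infty\Gamma_0'=1$ as $(M,s)\to(\infty,0)$. In this limit $(1-M^{-s})/s\to\infty$, so integration in $M$ gives
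$$f_s(0)-f_s(-M)=(1+o(1))\frac{1-M^{-s}}s .$$
Take $M=|u_s(x)|$ with $x\in Q$. By (11), the left side is $f_s(0)+O(1)$. Since $sf_s(0)\to0$, we get $M^{-s}\to1$. Therefore $(1-M^{-s})/s\sim\log M$, and $\log|u_s|\sim f_s(0)$ uniformly on $Q$. ∎
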